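\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Repulsive Schr\"odinger operators with $L^p$ potentials]{The sharp $L^p$ condition for the absence of eigenvalues of repulsive Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operators $-\Delta-|x|^\alpha+V(x)$ on $\R^n$, where $n\geq2$, $0<\alpha\leq 2$, and $V$ is a real potential in $L^p$. Without the repulsive term, Koch and Tataru \cite{KT} excluded embedded eigenvalues for $p$ up to $\frac{n+1}{2}$, and this is optimal by an example of Ionescu and Jerison \cite{IJ}. We show that with the repulsive term the optimal exponent is $p_\alpha=\frac{n-1}{2}+\frac{2}{2-\alpha}$. There are no eigenvalues for finite $p$ with $\frac n2<p\leq p_\alpha$, while for $p>p_\alpha$ any real number can be an eigenvalue. For $\frac n2<p<p_\alpha$ we also prove that the spectrum is absolutely continuous and that the wave operators are unitary.
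\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 2$ and $0<\alpha\leq 2$, and let $W_0$ be a smooth positive function on $\Sp$. This paper is concerned with the spectrum of the repulsive Schr\"odinger operator
\begin{align*}
H_V=-\Delta-W(x)+V(x),\qquad W(x)=|x|^\alpha W_0(x/|x|),
\end{align*}
on $L^2(\R^n)$. The model case is $W=|x|^\alpha$. There the spectrum of $H_0$ is the whole line, so that every eigenvalue created by $V$ is embedded. We make no pointwise assumption on $V$, and only require that it be real-valued with
\begin{align}\label{V class}
V\in L^{p_1}(\R^n)+L^{p_2}(\R^n),\qquad \tfrac n2<p_1\leq p_2<\infty.
\end{align}
The operator $H_0$ is essentially self-adjoint on $C_0^\infty$ (see \cite[Theorem X.38]{RS}). We define $H_V$ as a form sum in \S\ref{SS: definition}.

When $W\equiv0$, the role of the exponent is well understood. Ionescu and Jerison \cite{IJ} excluded positive eigenvalues for $V\in L^{n/2}$, $n\geq3$, and Koch and Tataru \cite{KT} did so for $V\in L^{(n+1)/2}$. An example in \cite{IJ}, simplified by Frank and Simon \cite{FS}, has a positive eigenvalue and lies in $L^p$ for all $p>\frac{n+1}2$. Scattering theory in these classes is due to Goldberg and Schlag \cite{GS} and Ionescu and Schlag \cite{IS}, building on the resolvent estimates of Kenig, Ruiz, and Sogge \cite{KRS}.

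For repulsive operators, Bony, Carles, H\"afner, and Michel \cite{BCHM} proved asymptotic completeness for short-range perturbations. When $\alpha<2$ this means that, apart from compactly supported singularities,
\begin{align}\label{short range}
|V(x)|\leq C|x|^{\frac\alpha2-1-\epsilon}.
\end{align}
Itakura \cite{It1,It2} obtained Rellich's theorem and the limiting absorption principle, again under pointwise hypotheses. For $W=|x|^2$, where Mehler's formula gives the propagator, uniform resolvent estimates can be found in Hoshiya \cite{Ho}. To our knowledge, the counterpart of the exponent $\frac{n+1}{2}$ had not been determined. We show that it is
\begin{align*}
p_\alpha=\frac{n-1}{2}+\frac{2}{2-\alpha},
\end{align*}
which is understood to be $\infty$ when $\alpha=2$.

\begin{theorem}\label{Thm eig}
Suppose $V$ satisfies \eqref{V class} with $p_2\leq p_\alpha$. Then $H_V$ has no eigenvalues.
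\end{theorem}

The exponent $p_\alpha$ increases from $\frac{n+1}2$ to $\infty$ as $\alpha$ goes from $0$ to $2$. Below it, the perturbation does not change the operator up to unitary equivalence.

\begin{theorem}\label{Thm scat}
Suppose $V$ satisfies \eqref{V class} with $p_2<p_\alpha$.
\begin{enumerate}
\item The spectrum of $H_V$ is purely absolutely continuous.
\item The strong limits of $e^{itH_V}e^{-itH_0}$ as $t\to\pm\infty$ exist and are unitary.
\item If $\frac n2<p<p_\alpha$, $q=\frac{2p}{p-1}$, and $I\subset\R$ is a compact interval, then
\begin{align*}
\sup_{E\in I,\ 0<|\mu|\leq1}\|(H_V-E-i\mu)^{-1}\|_{L^{q'}(\R^n)\to L^q(\R^n)}<\infty.
\end{align*}
\end{enumerate}
\end{theorem}

Above $p_\alpha$, both theorems fail already in the model case.

\begin{theorem}\label{Thm sharp}
Let $W=|x|^\alpha$ with $0<\alpha<2$, let $E\in\R$, and let $p_\alpha<p<\infty$. There is a smooth, bounded, real-valued $V$ with $\|V\|_{L^p}$ arbitrarily small such that $E$ is an eigenvalue of $H_V$.
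\end{theorem}

The examples in \cite{IJ,FS} modulate a plane wave, all of whose rays begin and end inside one thin parabolic tube. The repulsive force bends the rays, and we use a different construction. Our potential also lives essentially in thin tubes. These confine waves of large amplitude, which hide the errors made in cutting off a hierarchy of weaker waves. Covering the error of a weak wave by a strong one is a familiar device in counterexamples to unique continuation, as in Meshkov \cite{Me}.

\subsection*{Outline of the work}
In \S\ref{S: review} we recall the spectral cluster estimates of Sogge \cite{So} and put them in the form that we need. In \S\ref{S: reductions} we reduce Theorems \ref{Thm eig} and \ref{Thm scat} to a single Carleman estimate, Proposition \ref{Prop Carleman}, which is proved in \S\ref{S: Carleman}. As in Koch and Tataru \cite{KT}, that proof combines a global $L^2$ inequality with local parametrices. Theorem \ref{Thm sharp} is proved in \S\ref{S: sharp}, and \S\ref{S: remaining} lists the cases that we do not settle.

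\subsection*{Notation}
Throughout, $\beta=1+\frac\alpha2\in(1,2]$. For $\alpha<2$ we then have
\begin{align}\label{p alpha}
(2-\beta)p_\alpha=n-\tfrac{\beta(n-1)}2.
\end{align}
A norm without a subscript is an $L^2$ norm or an $L^2\to L^2$ operator norm. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds with constants independent of the large parameters.

\section{Review of Spectral Cluster Estimates}\label{S: review}
We work on the closed manifold $Y=(\R/20\mathbb Z)\times\Sp$ with the product metric $\mathfrak g_0$. For $\frac n2<p<\infty$, let $q=\frac{2p}{p-1}$. The following is the quasimode form of Sogge's theorem (see also Blair, Sire, and Sogge \cite{BSS}). The uniformity in the metric is contained in Smith \cite{Sm}.

\begin{theorem}[\cite{So,Sm}]\label{Thm Sogge}
Let $\frac n2<p\leq\frac{n+1}2$. If $\mathfrak g$ is a smooth metric on $Y$ and $\lambda\geq1$, then
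\begin{align*}
\|f\|_{L^q}^2\lesssim\lambda^{\frac np-1}\left(\|f\|^2+\lambda^{-2}\|(\Delta_{\mathfrak g}+\lambda^2)f\|^2\right).
\end{align*}
The constant is uniform when $\mathfrak g$ and $\mathfrak g^{-1}$ stay in a bounded subset of $C^\infty$.
\end{theorem}

Let $K\geq1$. Suppose that $U\geq 2cK^2$ for a fixed $c>0$, and that $K^{-2}U$ stays in a bounded subset of $C^\infty(Y)$. For any $m\geq K$, we set
\begin{align}\label{A M}
A=\Delta_Y+U,\qquad M=(A^2+m^2)^{\frac12}.
\end{align}
The domain of $M^{1/2}$ is $H^1(Y)$, and integration by parts gives
\begin{align}\label{gradient}
\|\nabla f\|^2\lesssim K^2\|f\|^2+|\langle Af,f\rangle|,\qquad\text{and so}\qquad \|\nabla M^{-\frac12}\|^2\lesssim K.
\end{align}

\begin{lemma}\label{Lemma embedding}
We have $\|M^{-1/2}\|_{L^2\to L^q}^2\lesssim K^{-\theta}$, where $\theta=1-\frac{n-1}{2p}$ if $p>\frac{n+1}2$, and $\theta$ is any number less than $2-\frac np$ if $p\leq\frac{n+1}2$.
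\end{lemma}

\begin{proof}
Let $\Pi_\nu=\mathds 1_{[-\nu,\nu]}(A)$. It suffices to bound the sum of $\nu^{-1/2}\|\Pi_\nu\|_{L^2\to L^q}$ over $\nu=2^lK$, $l\geq0$.

We first take $p\leq\frac{n+1}2$. Suppose $|\sigma|\leq cK^2$ and $f=\mathds 1_{[\sigma,\sigma+K]}(A)f$, and put $\mathfrak g=K^{-2}(U-\sigma)\mathfrak g_0$. The operators $\Delta_{\mathfrak g}+K^2$ and $K^2(U-\sigma)^{-1}(A-\sigma)$ differ by a bounded vector field. Thus $\|(\Delta_{\mathfrak g}+K^2)f\|\lesssim K\|f\|$ by \eqref{gradient}, and Theorem \ref{Thm Sogge} gives $\|f\|_{L^q}^2\lesssim K^{n/p-1}\|f\|^2$.

If $\nu\leq cK^2$, we add $O(\nu/K)$ such windows using the Cauchy-Schwarz inequality. If $\nu>cK^2$, we use $\|\nabla\Pi_\nu\|^2\lesssim\nu$ and Sobolev embedding. In both cases,
\begin{align}\label{window}
\nu^{-1}\|\Pi_\nu\|^2_{L^2\to L^q}\lesssim\max(K^2,\nu)^{\frac n{2p}-1}.
\end{align}
The sum is therefore $O(K^{\frac n{2p}-1}(1+\log K))$.

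If $p>\frac{n+1}2$, we interpolate \eqref{window} at the exponent $\frac{n+1}2$ with $\|\Pi_\nu\|\leq1$. This gives
\begin{align*}
\nu^{-1}\|\Pi_\nu\|^2_{L^2\to L^q}\lesssim\nu^{\frac{n+1}{2p}-1}K^{-\frac1p},
\end{align*}
and the sum is geometric, with largest term at $\nu=K$.
\end{proof}

\section{Preliminary Reductions for Theorems \ref{Thm eig} and \ref{Thm scat}}\label{S: reductions}
Let $z=E+i\mu$, where $E$ lies in a fixed compact interval $I$ and $0\leq\mu\leq1$. We write $x=e^t\omega$, and to a function $u(x)$ we always associate $v(t,\omega)=e^{\frac{n-2}2t}u(e^t\omega)$. Integrals on the cylinder $\R\times\Sp$ are taken with respect to $dt\,d\omega$, and a prime denotes $\partial_t$. We have
\begin{align*}
e^{\frac{n+2}2t}(\Delta+W+z)u=(\partial_t^2+\Delta_\omega+Q+i\mu e^{2t})v,\qquad Q=e^{2\beta t}W_0(\omega)+Ee^{2t}-\tfrac{(n-2)^2}4.
\end{align*}
For large $t$, we have $Q\approx e^{2\beta t}$, all derivatives of $Q$ are $O(e^{2\beta t})$, and $Q'=2\beta Q+O(e^{2t})$.

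We fix a function $F=F_1+F_2\geq|V|$ with $0\leq F_i\in L^{p_i}(\R^n)$ and $p_2\leq p_\alpha$, and let $\rho=e^tF^{1/2}$. Then
\begin{align*}
\int e^{2t}|v|^2=\|u\|^2,\qquad\int|\rho v|^2=\|F^{\frac12}u\|^2.
\end{align*}
Let $\theta_i$ correspond to $p_i$ in Lemma \ref{Lemma embedding}, and set
\begin{align*}
\kappa_i=\beta\theta_i-\Big(2-\frac n{p_i}\Big),\qquad\varepsilon_j=\sum_{i=1,2}e^{-\kappa_ij}\|F_i\|_{L^{p_i}(|x|\geq e^{j-2})}.
\end{align*}
If $p_i\leq\frac{n+1}2$, we can choose $\theta_i$ so that $\kappa_i>0$, because $\beta>1$. Otherwise, $\kappa_i=(2-\beta)(p_\alpha/p_i-1)$ for $\alpha<2$ by \eqref{p alpha}, and $\kappa_i=1/p_i$ for $\alpha=2$. Hence $\varepsilon_j$ decreases to $0$, and
\begin{align}\label{subcritical}
\varepsilon_j=o(e^{-aj})\ \text{ for some } a\in(0,\alpha),\quad\text{if } p_2<p_\alpha.
\end{align}

Let $\chi_j(t)=\chi_0(t-j)$ be a smooth cutoff which equals $1$ on $[j-1,j+2]$ and is supported in $J_j=[j-2,j+3]$. For large $j$, we identify $[j-3,j+4]\times\Sp$ with a part of $Y$. We extend coefficients from there to $Y$ by composing them with a fixed smooth map of the circle into $[j-4,j+5]$ which is the identity on $[j-3,j+4]$. Since
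\begin{align*}
\|e^{2t}F_i\|_{L^{p_i}(J_j\times\Sp)}\lesssim e^{(2-\frac n{p_i})j}\|F_i\|_{L^{p_i}(|x|\geq e^{j-2})},
\end{align*}
H\"older's inequality and Lemma \ref{Lemma embedding} show that, for every $M$ as in \eqref{A M} with $K\geq e^{\beta j}$,
\begin{align}\label{key}
\|\mathds 1_{J_j}\rho M^{-\frac12}\|^2\lesssim\varepsilon_j.
\end{align}
This is the only information about the potential at infinity that we shall use.

\subsection{Definition of the operator}\label{SS: definition}
Let $\cH$ be the domain of $|H_0|^{1/2}$. We claim that $F^{1/2}:\cH\to L^2$ is compact.

Let $M_j$ be given by \eqref{A M} with $U=Q$, $E=0$, and $m=K=e^{\beta j}$. By the Caccioppoli inequality and $\beta\leq2$,
\begin{align*}
\sum_j\|e^j\chi_jv\|^2\lesssim\|u\|^2,\qquad\sum_j\|e^{-2j}M_j(e^j\chi_jv)\|^2\lesssim\|H_0u\|^2+\|u\|^2,
\end{align*}
where the sums are over large $j$. Interpolation gives $\sum_j\|M_j^{1/2}\chi_jv\|^2\lesssim\|u\|_\cH^2$. By \eqref{key}, it follows that
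\begin{align*}
\int_{|x|\geq e^j}F|u|^2\,dx\lesssim\varepsilon_j\|u\|_\cH^2.
\end{align*}
Interpolation also gives $\cH\subset H^1_{loc}$. On a ball, $F^{1/2}:H^1\to L^2$ is compact because $p_1>\frac n2$, and the claim follows. These bounds are linear in the norms of the $F_i$, so they also show that $\cH\subset L^q$ for the exponents $q$ in Theorem \ref{Thm scat}.

For nonreal $z$, the map $H_0+V-z:\cH\to\cH^*$ is thus a compact perturbation of an isomorphism. It is injective since $V$ is real, and so it has an inverse $R(z)$, with $R(z)^*=R(\bar z)$. Consequently, the restriction of $H_0+V$ to $\{u\in\cH:(H_0+V)u\in L^2\}$ is self-adjoint with resolvent $R(z)$. This is the operator $H_V$.

\subsection{The Carleman estimate}
We use two smooth weights $h(t)$ and $\psi(t)$ on $t\geq0$, with derivatives $g=h'$ and $\gamma=\psi'$. We assume that $g$ is bounded, though no constant will depend on the bound. We also assume that, for fixed constants $a\in(0,\alpha)$, $c>0$, and $C_l$,
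\begin{align}\label{weights}
\begin{split}
&g\geq0,\qquad ce^{-at}\leq\gamma\leq\tfrac12,\qquad|g^{(l)}|\leq C_lg,\qquad|\gamma^{(l)}|\leq C_l\gamma,\\
&\text{and at each } t \text{ either } g'\geq cg\text{ or } g\leq e^t.
\end{split}
\end{align}
We always take $\mu=0$ or $h\equiv0$. The conjugated operator is
\begin{align*}
P=e^h(\partial_t^2+\Delta_\omega+Q+i\mu e^{2t})e^{-h}=\partial_t^2+\Delta_\omega+U-(2g\partial_t+g')+i\mu e^{2t},\qquad U=Q+g^2.
\end{align*}
We introduce the functions
\begin{align*}
K=(e^{2\beta t}+g^2)^{\frac12},\quad G=1+g,\quad m=G^{\frac12}K,\quad\vartheta=\min(1,g+\gamma),\quad\Omega=e^{2\psi-\beta t}KG^{-\frac12}.
\end{align*}
Each of them changes by at most a bounded factor on an interval of unit length.

\begin{proposition}\label{Prop Carleman}
There is a $t_0$, depending on the weights only through the constants in \eqref{weights}, with the following property. Suppose that $t_1\geq t_0$, $0<\eta\leq1$, and $\varepsilon_j\leq\eta\gamma(j)$ for $j\geq t_1-5$. Let $w\in H^1_{loc}$ satisfy $\int\Omega m|w|^2<\infty$ and $Pw=f+\rho f_1$, where $w$, $f$, and $f_1$ vanish for $t\leq t_1$. Then
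\begin{align}\label{Carleman}
\int\Omega\vartheta m|w|^2+\frac1\eta\int\Omega|\rho w|^2\lesssim\int\frac{\Omega}{\vartheta m}|f|^2+\eta\int\Omega|f_1|^2+\mu\int\Omega e^{2t}|w|^2,
\end{align}
uniformly in $\eta$, $z$, and the weights.
\end{proposition}

In the applications, $Pw$ contains the term $e^{2t}Vw$, which contributes at most $|\rho w|$ to $|f_1|$. We fix $\eta$ so small that this contribution is absorbed by the left side of \eqref{Carleman} whenever $\int\Omega|\rho w|^2$ is finite. Below, $\chi(t)$ is a smooth cutoff which is $0$ for $t\leq t_1$ and $1$ for $t\geq t_1+1$.

\subsection{Reduction for Theorem \ref{Thm eig}}
We first deduce a theorem of Rellich type from Proposition \ref{Prop Carleman}.

\begin{lemma}\label{Lemma Rellich}
Let $p_2\leq p_\alpha$. Suppose $u\in H^1_{loc}(\R^n)$ solves $(-\Delta-W+V)u=Eu$, and $\int_{t>0}e^{(\beta+2\delta)t}|v|^2<\infty$ for some $\delta\in(0,\frac12]$. Then $u=0$.
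\end{lemma}

\begin{proof}
Let $A$ and $M$ be as in \eqref{A M} with $U=Q$ and $m=K=e^{\beta j}$. Then
\begin{align*}
A(\chi_jv)=e^{2t}V\chi_jv+2(\chi_j'v)'-\chi_j''v.
\end{align*}
The spectral theorem, \eqref{gradient}, and \eqref{key} give
\begin{align*}
\|M^{\frac12}\chi_jv\|\lesssim\|M^{-\frac12}A\chi_jv\|+K^{\frac12}\|\chi_jv\|\lesssim\varepsilon_j\|M^{\frac12}\chi_jv\|+K^{\frac12}\|\mathds 1_{J_j}v\|.
\end{align*}
For large $j$ we absorb the first term on the right. Using \eqref{key} again, we find that $\int_{t>0}e^{2\delta t}|\rho v|^2<\infty$.

Now choose $t_1$ so that $\varepsilon_j\leq\eta\delta$ for $j\geq t_1-5$. For $\tau\geq1$, set
\begin{align*}
\psi=\delta t,\qquad g=\frac{\tau e^{t/2}}{1+e^{t-T}},\qquad T=t_1+2+2\log\tau.
\end{align*}
We have $g'\geq g/5$ for $t\leq T-1$, and $g\leq e^t$ for $t\geq T-1$. Thus \eqref{weights} holds uniformly in $\tau$ and $t_1$. For each $\tau$, the function $h$ is bounded and $\Omega\approx e^{2\delta t}$ near infinity. We may therefore apply \eqref{Carleman} to $w=e^h\chi v$, with $f=e^h(2\chi'v'+\chi''v)$, and absorb the potential. Since $\Omega m\geq1$ and $\Omega/m\leq e^{2\psi-\beta t}$, this yields
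\begin{align*}
\int_{t\geq t_1+2}e^{2h}|v|^2\leq Ce^{2h(t_1+1)},
\end{align*}
with $C$ independent of $\tau$. As $h(t_1+2)-h(t_1+1)\geq\tau/2$, letting $\tau\to\infty$ shows that $u$ has compact support.

Finally, $V-W-E\in L^{p_1}_{loc}$ with $p_1>\frac n2$. For such potentials, a solution which vanishes on an open set vanishes identically, by Jerison and Kenig \cite{JK} for $n\geq3$ and by Amrein, Berthier, and Georgescu \cite{ABG} for $n=2$.
\end{proof}

If $\alpha<2$, an eigenfunction satisfies the hypothesis with $\delta=1-\frac\beta2$, and Theorem \ref{Thm eig} follows. If $\alpha=2$, then $p_2<p_\alpha$, and Theorem \ref{Thm eig} is contained in Theorem \ref{Thm scat}.

\subsection{Reduction for Theorem \ref{Thm scat}}
Let $a$ be as in \eqref{subcritical}, and let $s=(2-\beta+a)/2$. For $0<\mu\leq1$ and $\phi_0,\phi_1\in L^2(\R^n)$, we put
\begin{align*}
u=R(z)(\langle x\rangle^{-s}\phi_0+F^{\frac12}\phi_1),\qquad N=\|\langle x\rangle^{-s}u\|+\|F^{\frac12}u\|,\qquad D=\|\phi_0\|+\|\phi_1\|.
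\end{align*}
We claim that, uniformly in $z$,
\begin{align}\label{LAP}
N\lesssim D.
\end{align}

Pairing the equation with $u$ and taking imaginary parts gives $\mu\|u\|^2\leq DN$. For $T\geq0$, we use the weights
\begin{align*}
h\equiv0,\qquad\gamma_T=\tfrac12\big(1+e^{a(t-T)}\big)^{-1},\qquad\psi_T(t)=\int_0^t\gamma_T.
\end{align*}
They satisfy \eqref{weights} uniformly in $T$, and $\gamma_T\geq\frac14e^{-at}$. By \eqref{subcritical}, one value of $t_1$ works for all $T$. Here $m=e^{\beta t}$, and $\Omega=e^{2\psi_T}$ is bounded. Since $u$ and $F^{1/2}u$ lie in $L^2$, we may apply \eqref{Carleman} to $w=\chi v$ and absorb the potential. With $B=\{|x|<e^{t_1+1}\}$, we obtain
\begin{align}\label{tail}
\int_{t\geq t_1+1}e^{2\psi_T}\big(\gamma_Te^{\beta t}|v|^2+|\rho v|^2\big)\leq C\|u\|_{H^1(B)}^2+C_TD(D+N),
\end{align}
where $C$ does not depend on $T$.

Suppose that \eqref{LAP} fails. Then there is a sequence with $N_k=1$, $D_k\to0$, and $z_k\to E+i\mu$. The equation shows that $\Delta u_k$ is bounded in $H^{-1}_{loc}$, and so $u_k$ is bounded in $H^1_{loc}$. Along a subsequence, $u_k\to u$ weakly in $H^1_{loc}$, while $u_k\to u$ and $F^{1/2}u_k\to F^{1/2}u$ in $L^2_{loc}$.

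We have $2\psi_T\geq T/2$ for $t\geq T$. By \eqref{tail}, the contribution of $\{|x|\geq e^T\}$ to $N_k^2$ therefore has upper limit $O(e^{-T/2})$. It follows that $u\neq0$. Since $\mu_k\|u_k\|^2\to0$, we must have $\mu=0$, and $u$ solves the homogeneous equation. Letting $k\to\infty$ and then $T\to\infty$ in \eqref{tail}, we get $\int_{t>0}e^{(\beta+1)t}|v|^2<\infty$. This contradicts Lemma \ref{Lemma Rellich}, and \eqref{LAP} is proved. By complex conjugation, it holds for $-1\leq\mu<0$ as well.

By \eqref{LAP}, $\langle R(z)\phi,\phi\rangle$ is bounded for $\Re z\in I$ and $\phi$ in a dense set. This proves (1), by \cite[Theorem XIII.19]{RS}.

The estimate also holds for $H_0$ with the same $F$, and it gives $|\mu|\,\|F^{1/2}R(z)\|^2\lesssim1$ for both operators. Thus $|V|^{1/2}$ is $H_V$-smooth and $H_0$-smooth on every bounded interval. By the theorem of Kato and Lavine \cite[Theorems XIII.30 and XIII.31]{RS}, the strong limits of $e^{itH_V}e^{-itH_0}$ and $e^{itH_0}e^{-itH_V}$ exist on the spectral subspaces of such intervals. Hence they exist everywhere and are inverse to one another, which proves (2).

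For (3), we may assume $p_1\leq p\leq p_2$. Given $\phi,\tilde\phi\in L^{q'}$, we take $F=|V|+(|\phi|+|\tilde\phi|)^{q'/p}$. Then $\phi,\tilde\phi\in F^{1/2}L^2$, and \eqref{LAP} bounds $\langle R(z)\phi,\tilde\phi\rangle$ uniformly in $z$. The uniform boundedness principle now gives (3).

\section{Proof of Theorems \ref{Thm eig} and \ref{Thm scat}}\label{S: Carleman}
By \S\ref{S: reductions}, what remains is Proposition \ref{Prop Carleman}. We begin with its $L^2$ part, which follows from a multiplier identity of the kind used by Cardoso and Vodev \cite{CV} and Datchev \cite{Da}.

\begin{lemma}\label{Lemma L2}
Let $t_0$ be large. If $w\in H^2_{loc}$ vanishes for $t\leq t_0-5$ and $\int\Omega m|w|^2<\infty$, then
\begin{align*}
\int\Omega\vartheta m|w|^2\lesssim\int\frac\Omega{\vartheta m}|Pw|^2+\mu\int\Omega e^{2t}|w|^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varpi=e^{2\psi-\beta t}$, so that $\varpi'=-\sigma\varpi$ with $\sigma=\beta-2\gamma$. We note that
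\begin{align*}
\Omega m=\varpi K^2,\qquad\frac{\Omega}{\vartheta m}\approx\frac{\varpi}{g+\gamma}.
\end{align*}
We may assume that the right side of the lemma is finite. Since $g$ is bounded, the Caccioppoli inequality then gives $\int\varpi|\nabla w|^2<\infty$. This justifies the integrations by parts below, after inserting a cutoff at $t=N$ and letting $N\to\infty$.

Suppose first that $\mu=0$. If $\xi(t)$ is bounded together with two derivatives, then
\begin{align*}
-2\Re\langle Pw,\varpi w'\rangle&=\int\varpi\big[(4g-\sigma)|w'|^2+\sigma|\nabla_\omega w|^2+(U'-\sigma U+O(G))|w|^2\big],\\
-\Re\langle Pw,\varpi\xi w\rangle&=\int\varpi\big[\xi|w'|^2+\xi|\nabla_\omega w|^2+(-\xi U+O(G))|w|^2\big].
\end{align*}
We take $\xi=\zeta-\sigma$, where $\zeta=(2\beta-2\gamma)e^{-g/2}>0$. The sum of the two right sides is
\begin{align*}
\int\varpi\big[(4g-2\sigma+\zeta)|w'|^2+\zeta|\nabla_\omega w|^2+(U'-\zeta U+O(G))|w|^2\big].
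\end{align*}
Since $\beta\leq2$, the first coefficient satisfies
\begin{align*}
4g-2\sigma+\zeta=4g+2\gamma-(2\beta-2\gamma)(1-e^{-g/2})\geq2(g+\gamma).
\end{align*}
For the last one, we have $2\beta-\zeta\gtrsim\vartheta$ and $\zeta g^2=O(1)$. The second line of \eqref{weights} gives $gg'\geq cg^2-O(e^{2t})$. Therefore
\begin{align*}
U'-\zeta U=(2\beta-\zeta)Q+2gg'+O(e^{2t})\geq c'\vartheta K^2-O(e^{2t}).
\end{align*}
Because $a<\alpha=2\beta-2$, both $e^{2t}$ and $G$ are $o(\vartheta K^2)$ as $t\to\infty$, uniformly in the weights. Hence, for large $t_0$,
\begin{align*}
\int\varpi\big[(g+\gamma)|w'|^2+\vartheta K^2|w|^2\big]\lesssim\int\varpi|Pw|(|w'|+|w|).
\end{align*}
As $g+\gamma\lesssim\vartheta K^2$, the Cauchy-Schwarz inequality finishes this case.

If $\mu>0$, then $g=0$ and $\Omega=e^{2\psi}$. The only new term is bounded by
\begin{align*}
2\mu\int\varpi e^{2t}|w||w'|\leq\mu\int\Omega e^{2t}\big(|w|^2+e^{-2\beta t}|w'|^2\big).
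\end{align*}
Taking the real part of $\langle Pw,\Omega e^{(2-2\beta)t}w\rangle$, we see that
\begin{align*}
\int\Omega e^{(2-2\beta)t}|w'|^2\lesssim\int\Omega e^{2t}|w|^2+\int\Omega e^{(2-4\beta)t}|Pw|^2.
\end{align*}
Since $2-4\beta\leq-\beta$, the lemma follows.
\end{proof}

We next construct the local parametrices. We fix a large $j$ and transplant $P$ to $Y$ as in \S\ref{S: reductions}. In the following lemma, $K$, $G$, and $m$ stand for their values at $t=j$. We write $P=A+B$, where $A=\Delta_Y+U$. The skew-symmetric part $B$ is either $-(2g\partial_t+g')$, or multiplication by $ib(t)$ with $b\approx\mu e^{2j}$ and $|b'|\lesssim b$. We set
\begin{align*}
M=\big(A^2+(m+\mu e^{2j})^2\big)^{\frac12}.
\end{align*}

\begin{lemma}\label{Lemma parametrix}
There are operators $T$ and $S$ on $Y$ such that
\begin{align}\label{T S}
PT=\mathrm{Id}-S,\qquad\|M^{\frac12}TM^{\frac12}\|\lesssim1,\qquad\|SM^{\frac12}\|\lesssim m^{\frac12}.
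\end{align}
Moreover, for $w\in H^2_{loc}$,
\begin{align}\label{local}
\|M^{\frac12}\chi_jw\|\lesssim m^{-\frac12}\|\mathds 1_{J_j}Pw\|+m^{\frac12}\|\mathds 1_{J_j}w\|.
\end{align}
\end{lemma}

\begin{proof}
For the first kind of $B$, we have
\begin{align*}
2\Re\langle Af,Bf\rangle=4\int g'|f'|^2+\int(2gU'-g''')|f|^2=O\big(G\|\nabla f\|^2+m^2\|f\|^2\big).
\end{align*}
For the second kind, this quantity is $O(\|Bf\|\|\nabla f\|)$. By \eqref{gradient} and $G\lesssim m$, it is in either case at most $\frac12\|Af\|^2+\frac12\|Bf\|^2+Cm^2\|f\|^2$ in absolute value. Expanding $\|(A\pm B)f\|^2$, we get
\begin{align}\label{normal}
\|Mf\|\lesssim\|Pf\|+m\|f\|,\qquad\|Mf\|\lesssim\|P^*f\|+m\|f\|.
\end{align}

We now define
\begin{align*}
T=P^*(PP^*+m^2)^{-1},\qquad S=m^2(PP^*+m^2)^{-1},\qquad\tilde S=m^2(P^*P+m^2)^{-1},
\end{align*}
so that $PT=\mathrm{Id}-S$ and $TP=\mathrm{Id}-\tilde S$. By the spectral theorem, the operators
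\begin{align*}
PT,\quad P^*T^*,\quad mT,\quad S,\quad\tilde S,\quad m^{-1}P^*S,\quad m^{-1}P\tilde S
\end{align*}
all have norm at most $1$. Thus \eqref{normal} gives $\|MT\|+\|MT^*\|\lesssim1$ and $\|MS\|+\|M\tilde S\|\lesssim m$. Interpolation yields \eqref{T S}, as well as $\|M^{1/2}\tilde S\|\lesssim m^{1/2}$.

For \eqref{local}, we write $\chi_jw=TP\chi_jw+\tilde S\chi_jw$, and note that
\begin{align*}
P\chi_jw=\chi_jPw+2(\chi_j'w)'-(\chi_j''+2g\chi_j')w.
\end{align*}
It remains to use $\|M^{-1/2}\|\leq m^{-1/2}$, $\|M^{-1/2}\partial_t\|\lesssim m^{1/2}$, and $G\lesssim m$.
\end{proof}

We can now prove Proposition \ref{Prop Carleman}. Let $\mathcal R$ denote the right side of \eqref{Carleman}, which we may assume to be finite. We attach the index $j$ to the objects in Lemma \ref{Lemma parametrix}, and set
\begin{align*}
k_j=\mathds 1_{[j,j+1)}\rho f_1,\qquad d_j=\|M_j^{-\frac12}k_j\|,\qquad w_1=\sum_j\chi_jT_jk_j.
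\end{align*}
By the dual of \eqref{key}, $d_j^2\lesssim\varepsilon_j\|\mathds 1_{[j,j+1)}f_1\|^2$. Since $\varepsilon_j\leq\eta\vartheta(j)$, this gives
\begin{align}\label{dj}
\sum_j\frac{\Omega(j)}{\vartheta(j)}d_j^2\lesssim\eta\int\Omega|f_1|^2\leq\mathcal R.
\end{align}
By \eqref{T S}, we have $\|M_j^{1/2}T_jk_j\|\lesssim d_j$. Together with \eqref{key} and \eqref{dj}, this implies
\begin{align}\label{w1}
\int\Omega(m+\mu e^{2t})|w_1|^2+\frac1\eta\int\Omega|\rho w_1|^2\lesssim\sum_j\Omega(j)d_j^2\lesssim\mathcal R.
\end{align}

The difference $w_0=w-w_1$ satisfies
\begin{align*}
Pw_0=f+\sum_j\big(\chi_jS_jk_j-[P,\chi_j]T_jk_j\big).
\end{align*}
By \eqref{T S} and \eqref{gradient}, the $j$th summand has norm $O(m(j)^{1/2}d_j)$. Hence $w_0\in H^2_{loc}$, and $\int\Omega(\vartheta m)^{-1}|Pw_0|^2\lesssim\mathcal R$ by \eqref{dj}. In view of \eqref{w1}, Lemma \ref{Lemma L2} applies to $w_0$ and gives $\int\Omega\vartheta m|w_0|^2\lesssim\mathcal R$. Finally, \eqref{key} and \eqref{local} give
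\begin{align*}
\frac1\eta\int\Omega|\rho w_0|^2\lesssim\int\Omega\vartheta\big(m^{-1}|Pw_0|^2+m|w_0|^2\big)\lesssim\mathcal R.
\end{align*}
Adding \eqref{w1}, we obtain \eqref{Carleman}. This proves Proposition \ref{Prop Carleman}, and with it Theorems \ref{Thm eig} and \ref{Thm scat}.

\section{Proof of Theorem \ref{Thm sharp}}\label{S: sharp}
The notation of this section is independent of \S\ref{S: review}--\S\ref{S: Carleman}. We fix $0<\epsilon<\frac14$ so that
\begin{align}\label{epsilon}
(2-\beta)(p_\alpha-p)+\beta\epsilon(p+n-1)<0.
\end{align}
In particular, $\beta(1+\epsilon)<2$.

Let $\varphi$ be a nonzero real radial solution of $(\Delta+|x|^\alpha+E)\varphi=0$ which is regular at the origin. By the Liouville-Green approximation \cite[Chapter 6]{Ol}, we can normalize it so that $\varphi=\Re\varphi_+$, where $\varphi_+$ is a complex radial solution with
\begin{align}\label{LG}
\varphi_+=r^{-\frac{n-1}2}(\Phi')^{-\frac12}e^{i\Phi}(1+o(1)),\qquad\varphi_+'=i\Phi'\varphi_+(1+o(1)),\qquad\Phi'=(r^\alpha+E)^{\frac12},
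\end{align}
as $r=|x|\to\infty$.

We shall lower the amplitude of $\varphi$ by a fixed factor across each sphere $|x|=e^j$, $j\geq j_0$. Near such a sphere, we write
\begin{align*}
R=e^j,\qquad\lambda=R^\beta,\qquad\ell=\lambda^{-\frac12+\epsilon},\qquad x=Ry,\qquad y=s\omega.
\end{align*}
Then $R^2(\Delta+|x|^\alpha+E)$ becomes
\begin{align*}
L=\Delta_y+\lambda^2U,\qquad U=s^\alpha+ER^{-\alpha}.
\end{align*}
We use the pointwise norms
\begin{align*}
[f]_k(y)=\sum_{|\nu|\leq k}\lambda^{-|\nu|}|\partial^\nu f(y)|.
\end{align*}
Implicit constants may depend on everything but $j$, and $j_0$ is chosen last.

\subsection{Two lemmas}
The first lemma turns an approximate solution into an exact one with a real potential.

\begin{lemma}\label{Lemma correction}
Let $u$ be smooth and real on $\{\frac12<s<2\}$, with $[u]_1>0$, and put $\mathcal E=[Lu]_2[u]_3^5[u]_1^{-6}$. If $\lambda^{-2}\mathcal E$ is uniformly small enough, then there are smooth real functions $\tilde u$ and $\tilde V$ such that
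\begin{align*}
L\tilde u=\tilde V\tilde u,\qquad|\tilde u|\leq2|u|,\qquad|\tilde V|\lesssim\mathcal E.
\end{align*}
Outside the support of $Lu$, we have $\tilde u=u$ and $\tilde V=0$.
\end{lemma}

\begin{proof}
Let $g=\frac12(|\nabla u|^2+\lambda^2u^2)^{-1}Lu$ and $\tilde u=u(1-ug)$. Since $Lu-2|\nabla u|^2g=2\lambda^2u^2g$, we have
\begin{align*}
L\tilde u=u\big(2\lambda^2ug-2g\Delta u-4\nabla u\cdot\nabla g-u\Delta g-\lambda^2Uug\big).
\end{align*}
Also, $[g]_2\lesssim\lambda^{-2}[Lu]_2[u]_3^4[u]_1^{-6}$. Thus $|ug|\lesssim\lambda^{-2}\mathcal E$, and the expression in parentheses is $O(\mathcal E)$. We let $\tilde V$ be that expression divided by $1-ug$.
\end{proof}

Geodesics below are those of the metric $U\,dy^2$. The second lemma is the usual WKB construction of a beam.

\begin{lemma}\label{Lemma beam}
There is a $\delta_0>0$ such that the following holds for any fixed $c,J>0$. Let $\Gamma\subset\{|s-1|\leq\frac14\}$ be a geodesic segment of length at most $\delta_0$, and let $y_0\in\Gamma$. Let $\xi$ be tangent to $\Gamma$ at $y_0$, with $|\xi|^2=U(y_0)$. Then there is a smooth function $Z$, supported within distance $c\ell$ of $\Gamma$, such that
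\begin{align*}
[Z]_4\lesssim1,\qquad Z(y_0)=1,\qquad\lambda^{-1}\nabla Z(y_0)=i\xi+O\big((\lambda\ell)^{-1}\big),
\end{align*}
and such that $[LZ]_2\lesssim\lambda^{-J}$ outside the $c\ell$-neighborhoods of the endpoints of $\Gamma$.
\end{lemma}

\begin{proof}
Let $(S,\theta)$ be geodesic polar coordinates about the point at distance $\delta_0$ behind $\Gamma$ on its extension. Then $|\nabla S|^2=U$, and
\begin{align*}
L(e^{i\lambda S}a)=e^{i\lambda S}(i\lambda\mathcal Ta+\Delta a),\qquad\mathcal T=2\nabla S\cdot\nabla+\Delta S.
\end{align*}
The operator $\mathcal T$ differentiates along the curves of constant $\theta$. We solve $\mathcal Ta_0=0$, taking as data on a level set of $S$ a bump function in $\theta$, centered on $\Gamma$, whose width is a small multiple of $\ell$. We then solve $\mathcal Ta_l=i\Delta a_{l-1}$ with zero data.

Each $a_l$ is a combination of derivatives of the bump of order at most $2l$, with uniformly smooth coefficients. Hence $\lambda^{-l}a_l=O(\lambda^{-2\epsilon l})$, and a long enough finite sum $e^{i\lambda S}\sum\lambda^{-l}a_l$ has the required accuracy. We cut it off at scale $\ell$ just beyond the endpoints, and divide by its value at $y_0$.
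\end{proof}

\subsection{The hierarchy of waves}
We fix a small $\delta\ll\delta_0$. We triangulate $\Sp$ by geodesic simplices of diameter much smaller than $\delta/n$, and let $\Sigma_k$ be the $k$-skeleton. With a small constant $c>0$, we define
\begin{align*}
D_k&=\Big\{|s-1|\leq\Big(1-\frac kn\Big)\delta,\ \operatorname{dist}(\omega,\Sigma_k)\leq c^k\ell\Big\},\qquad0\leq k\leq n-1,\\
D_{n+1}&=\{|s-1|\leq\delta\}.
\end{align*}
Thus $D_0$ consists of finitely many radial tubes, and $D_{n-1}=\{|s-1|\leq\delta/n\}$ is a complete shell. The waves of level $k\geq1$ will have size $\tau_k$, where
\begin{align*}
\tau_1=\lambda^{-2n-2},\qquad\tau_{k+1}=\tau_k^{6n+13}.
\end{align*}
We choose $J$ so that $\lambda^{-J}\leq\tau_{n+2}$.

\emph{Levels $1\leq k\leq n-1$.} Let $y_0=s_0\omega_0\in D_k$, and let $\omega_*\in\Sigma_k$ be nearest to $\omega_0$. The point $\omega_*$ lies on an arc of a great circle, inside one simplex, with both endpoints in $\Sigma_{k-1}$. Consider the geodesic through $s_0\omega_*$ in the direction of this arc. By symmetry it stays in the plane of the arc, and it reaches the radial lines over the two endpoints before $s$ has changed by $\delta/2n$.

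We perturb this segment by $O(c^k\ell)$ to obtain $n$ segments through $y_0$, whose tangent vectors there form a matrix with least singular value $\gtrsim\ell$. Let $Z_1,\dots,Z_n$ be the corresponding beams of width $c^k\ell$ from Lemma \ref{Lemma beam}. If $c$ is small, they are supported in $D_{n+1}$, and
\begin{align}\label{beam error}
[LZ_i]_2\lesssim\lambda^2\mathds 1_{D_{k-1}}+\lambda^{-J}.
\end{align}

Consider the jets $(f,\lambda^{-1}\nabla f)$ of the $n+1$ real functions $\Re Z_1,\Im Z_1,\dots,\Im Z_n$. Since $(\lambda\ell)^{-1}=o(\ell)$, at $y_0$ they form a matrix with least singular value $\gtrsim\ell$. This remains true within distance $\lambda^{-2}$ of $y_0$. Letting $y_0$ run over a $\lambda^{-2}$-net of $D_k$, we get $O(\lambda^{2n})$ real functions. We let $u_k$ be their linear combination with independent random coefficients, uniformly distributed in $[-\tau_k,\tau_k]$.

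\emph{Level $n+1$.} We define $u_{n+1}$ in the same way from a net of $D_{n+1}$, with coefficients in $[-\tau_{n+1},\tau_{n+1}]$. This time we use nearly radial segments, with endpoints in $\{2\delta\leq|s-1|\leq3\delta\}$. For these beams, $[LZ]_2\lesssim\lambda^{-J}$ on all of $D_{n+1}$.

\emph{Level $n$.} Let $N$ be a large constant. We choose a smooth function $\Xi(s)$ with values in $[1,e^N]$, equal to $e^N$ for $s\leq1-\delta/2n$ and to $1$ for $s\geq1+\delta/2n$. We set
\begin{align*}
Z^\flat(y)=\tau_n\,\Xi(s)\,R^{\frac{n-1}2+\frac\alpha4}\varphi_+(Rs).
\end{align*}
By \eqref{LG} and the radial equation, $[Z^\flat]_4\lesssim\tau_n$, and $LZ^\flat$ is supported in $D_{n-1}$.

\emph{Level $0$.} Let $\chi\in C_0^\infty((-2,2))$ satisfy $0\leq\chi\leq1$, with $\chi=1$ on $[-1,1]$. We put
\begin{align*}
b=b_1b_2,\qquad b_1(s)=\chi\Big(\frac{s-1}\delta\Big),\qquad b_2(\omega)=\sum_{e\in\Sigma_0}\chi\Big(\frac{\operatorname{dist}(\omega,e)}\ell\Big).
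\end{align*}
We repeat the WKB construction in Lemma \ref{Lemma beam} with the radial phase $\lambda S=\Phi(Rs)$ and the leading amplitude
\begin{align*}
a_0=s^{-\frac{n-1}2}U^{-\frac14}b_2^{M}.
\end{align*}
Let $Z^\sharp$ be the resulting finite sum multiplied by $b_1^M$. The integer $M$ is chosen larger than the number of derivatives involved, and so large that $\tau_n^{-1/M}\leq\lambda^{\epsilon/2}$. With $\Lambda=b^M+\tau_n$, we then have
\begin{align*}
b^{M-i}\leq\tau_n^{-i/M}\Lambda\leq\lambda^{i\epsilon/2}\Lambda,\qquad0\leq i\leq M.
\end{align*}
It follows that the $l$th term of $Z^\sharp$ is $O(\lambda^{-\epsilon l}\Lambda)$. Relative to $\Lambda$, a derivative of the amplitude costs at most $\lambda^{1/2}$, and a derivative of $b_1^M$ costs at most $\lambda^{\epsilon/2}$. Therefore
\begin{align}\label{top error}
[LZ^\sharp]_2\lesssim\begin{cases}\lambda^{-J},&\text{on } D_{n+1},\\ \lambda^{1+\epsilon}\Lambda\mathds 1_{\operatorname{supp}b},&\text{elsewhere.}\end{cases}
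\end{align}

By \eqref{LG}, the two waves $Z^\sharp$ and $Z^\flat$ are in phase. More precisely, their sum $Z$ satisfies
\begin{align*}
Z=e^{i\lambda S}s^{-\frac{n-1}2}U^{-\frac14}(b^M+\tau_n\Xi)(1+o(1)),\qquad\lambda^{-1}\partial_sZ=iU^{\frac12}Z(1+o(1)).
\end{align*}
Consequently,
\begin{align}\label{good}
[\Re Z]_1\approx[\Re Z]_3\approx\Lambda.
\end{align}

\subsection{Conclusion of the proof}
Our approximate solution is
\begin{align*}
u=\Re(Z^\sharp+Z^\flat)+u_1+\dots+u_{n-1}+u_{n+1}.
\end{align*}
For every choice of the coefficients, $[u_k]_4\lesssim\lambda^{2n}\tau_k$ and $[u]_3\lesssim1$. We claim that for some choice,
\begin{align}\label{nondegenerate}
[u]_1\geq\tau_k^{n+2}\ \text{ on } D_k,\qquad k\in\{1,\dots,n-1,n+1\}.
\end{align}

To see this, fix $k$ and let $\eta=\tau_k^{n+2}$. At a given point of $D_k$, we condition on all coefficients except the $n+1$ attached to the nearest point of the net. The jet of $u$ at that point then has density $O((\ell\tau_k)^{-n-1})$ in $\R^{n+1}$. Thus $[u]_1\leq2\eta$ there with probability $O((\eta/\ell\tau_k)^{n+1})$. The function $[u]_1$ has Lipschitz constant $O(\lambda)$, and so it is enough to test $O((\lambda/\eta)^n)$ points. The probability that \eqref{nondegenerate} fails for this $k$ is therefore
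\begin{align*}
O\big(\lambda^n\ell^{-n-1}\tau_k\big)=o(1),
\end{align*}
which proves the claim. We fix such a choice.

We now bound the quantity $\mathcal E$ of Lemma \ref{Lemma correction} in four regions.
\begin{enumerate}
\item On $D_0$, we have $b=1$. Hence $[u]_1\gtrsim1$ by \eqref{good}, while $[Lu]_2\lesssim\lambda^{2n+2}\tau_1=1$. So $\mathcal E\lesssim1$.
\item Suppose that $k\in\{1,\dots,n-1\}$ is the least index with $y\in D_k$. By \eqref{beam error} and \eqref{top error}, the levels $0,\dots,k$ contribute $O(\lambda^{-J})$ to $[Lu]_2$. The others contribute $O(\lambda^{2n+2}\tau_{k+1})$. By \eqref{nondegenerate}, $\mathcal E\lesssim\lambda^{2n+2}\tau_k\leq1$.
\item On the rest of $D_{n+1}$, we have $[Lu]_2\lesssim\lambda^{-J}\leq\tau_{n+2}$. By \eqref{nondegenerate}, $\mathcal E\lesssim\tau_{n+1}$.
\item Outside $D_{n+1}$, we have $u=\Re Z+u_{n+1}$, and $[u_{n+1}]_4\lesssim\lambda^{-2}\tau_n$. Hence $[u]_1\approx[u]_3\approx\Lambda$ by \eqref{good}, and \eqref{top error} gives $\mathcal E\lesssim1+\lambda^{1+\epsilon}\mathds 1_{\operatorname{supp}b}$.
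\end{enumerate}
For large $j$, Lemma \ref{Lemma correction} thus provides an exact solution $\tilde u_j$ and a real potential $\tilde V_j$, supported in $\{|s-1|\leq4\delta\}$, such that
\begin{align}\label{V bound}
|\tilde V_j|\lesssim1+\lambda^{1+\epsilon}\mathds 1_{\operatorname{supp}b}.
\end{align}
Outside this shell, $\tilde u_j=\Re Z^\flat$.

The shells $\{|e^{-j}|x|-1|\leq4\delta\}$ are disjoint, and so we can join these solutions. On the $j$th shell, $j\geq j_0$, we set
\begin{align*}
V(x)=R^{-2}\tilde V_j(x/R),\qquad\Psi(x)=e^{-Nj}\tau_n^{-1}R^{-\frac{n-1}2-\frac\alpha4}\tilde u_j(x/R).
\end{align*}
Between the shells $j$ and $j+1$, we set $V=0$ and $\Psi=e^{-Nj}\varphi$. Inside the first shell, we set $V=0$ and $\Psi=e^{-N(j_0-1)}\varphi$. Then $\Psi\neq0$, and
\begin{align*}
(-\Delta-|x|^\alpha+V)\Psi=E\Psi.
\end{align*}
Since $\tau_n^{-1}$ is a power of $R$ which does not depend on $N$, we have $\Psi\in L^2$ if $N$ is large.

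By \eqref{V bound}, $V$ is bounded. The set $\operatorname{supp}b$ has measure $O(\ell^{n-1})$, and so \eqref{p alpha} gives
\begin{align*}
\|V\|_{L^p}^p\lesssim\sum_{j\geq j_0}R^{n-2p}\big(1+\lambda^{(1+\epsilon)p}\ell^{n-1}\big)=\sum_{j\geq j_0}\Big(R^{n-2p}+R^{(2-\beta)(p_\alpha-p)+\beta\epsilon(p+n-1)}\Big).
\end{align*}
By \eqref{epsilon} and $p>\frac n2$, this tends to $0$ as $j_0\to\infty$. Finally, $(\Delta+|x|^\alpha)\Psi\in L^2$. By essential self-adjointness, $\Psi$ belongs to the domain of $H_0$, which is also the domain of $H_V$. This proves Theorem \ref{Thm sharp}.

\section{Extensions and remaining cases}\label{S: remaining}
\subsection{Adding a potential with pointwise decay}
Since $M\geq K$ in \eqref{A M}, a bounded term $F_3$ added to $F$ contributes $\sup_{|x|\geq e^{j-2}}|x|^{2-\beta}F_3(x)$ to $\varepsilon_j$ in \eqref{key}. Thus Theorem \ref{Thm scat} remains true if we add to $V$ a bounded real potential satisfying \eqref{short range}. For $\alpha<2$, Theorem \ref{Thm eig} remains true if we add a bounded real potential which is $o(|x|^{\alpha/2-1})$.

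\subsection{The endpoints}
At $p=p_\alpha<\infty$ we have excluded eigenvalues, but we have not treated the singular continuous spectrum or the wave operators. There \eqref{subcritical} fails, and $\varepsilon_j$ need not be summable. We have also not covered $p=\frac n2$, where the logarithm in the proof of Lemma \ref{Lemma embedding} is no longer compensated. Finally, Theorem \ref{Thm sharp} uses the radial symmetry of $W$. It shows that Theorem \ref{Thm eig} is optimal for $W=|x|^\alpha$, but not that it is optimal for each individual profile $W_0$.

\end{document}
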